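\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\als}{\alpha_S}
\newcommand{\ep}{\epsilon}
\newcommand{\msb}{\overline{\rm MS}}
\newcommand{\drb}{\overline{\rm DR}}
\newcommand{\M}{{\cal M}}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{frontmatter}

\title{QCD corrections to multi-jet decays and hadronic collisions in FDR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I extend the Four Dimensional Regularization (FDR) of infrared singularities from two-parton decays to NLO QCD cross sections with any number of jets, heavy quarks and up to two incoming hadrons. I prove that the $\msb$ result is obtained once two explicit tree-level terms are added to the virtual and real parts. One is the initial-state counterterm. The other depends on the gluon polarization and is absent from the published FDR rule. It is hidden by a cancellation in the purely gluonic $H\to gg$ width, but no redefinition of $\als$ removes it from the three-jet rate. As checks, I compute in four dimensions the light-quark part of $H \to gg$ and the Drell-Yan and Higgs production cross sections.
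\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{intro}
A next-to-leading order (NLO) prediction in QCD is assembled from pieces that contain ultraviolet (UV), infrared (IR) and collinear (CL) divergences. In dimensional regularization (DR)~\cite{tHV}, general formulae~\cite{FKS,CS} guarantee that the pieces fit together for every process. A method that stays in four dimensions needs the same guarantee before it can be trusted where the answer is unknown.

FDR~\cite{FDR} regulates all divergences with one small mass $\mu$. In reference~\cite{Hgg}, Pittau used it to recover the gluonic NLO correction to $H\to gg$, and argued that it is equivalent to Dimensional Reduction. The final-state prescription was developed in~\cite{DP,tod}. The second of these works gives a local subtraction for two jets, and states the correspondence with DR for loop integrals and three-body phase spaces. The quark-pair part of two inclusive decays is known at NNLO~\cite{PP,four}, and parallel results exist in the related Implicit Regularization~\cite{Pereira,Rosado}. All these calculations have a colorless initial state and two partons at the lowest order. Initial-state radiation was left to future work in~\cite{review}. I know of no treatment of it, nor of a proof for higher multiplicities.

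In this paper, I solve both problems. For all processes and observables specified in Section~\ref{model}, I prove that the NLO cross section in the $\msb$ renormalization and factorization schemes is
\begin{equation}
\label{main}
\sigma_{\rm NLO}=\sigma_B+\sigma_V(\mu)+\sigma_R(\mu)+\sigma_C(\mu)+\sigma_S+{\cal O}(\mu^\eta)\,,\qquad \eta>0\,.
\end{equation}
Here $\sigma_B$ is the Born term, and $\sigma_V$ and $\sigma_R$ are the four-dimensional virtual and real parts. With $a=\als/(2\pi)$, the two new terms are
\begin{align}
\label{sigC}
\sigma_C={}&a\sum_{i\,{\rm in}}\sum_f\int_0^1\! dz\,\Big[P_{i\to f}(z)\ln\frac{z^2\mu^2}{\mu_F^2}+P'_{i\to f}(z)\nonumber\\
&\hspace{3.6cm}-\tilde\gamma_i\,\delta_{if}\,\delta(1-z)\Big]\sigma_B^f(zp_i)\,,\\
\label{sigS}
\sigma_S={}&-a\,\frac{C_A-N_F}{3}\sum_{g\,{\rm out}}\sigma_\phi^g\nonumber\\
&-a\sum_{i\,{\rm in}}2C_i\int_0^1\! dz\,\frac{1-z}{z}\,\big[2\sigma_\phi^g-\sigma_B^g\big](zp_i)\,.
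\end{align}
The sums run over the incoming partons and the outgoing Born gluons. In $\sigma^f_B(zp_i)$, parton $i$ is replaced by one of flavor $f$ and momentum $zp_i$. The quantity $\sigma^g_\phi$ is the Born cross section with the polarization of gluon $g$ orthogonal to all other vectors in the process.

The term $\sigma_S$ corrects the rule of~\cite{Hgg}, according to which a decay rate is the sum of the Born, virtual and real parts. That rule works for the case computed there because $\sigma_S$ cancels against a finite shift of the coupling. It fails when light quarks are included, and for three jets it misses a non-constant function of the kinematics.

The proof carries over to the real radiation a device familiar from loop calculations~\cite{BM,FDF}, in which the extra components of a $d$-dimensional momentum are viewed as a mass. The quantity $\sigma_\phi$ is the counterpart of the $\ep$-scalar cross section with which Signer and St\"ockinger restored factorization in Dimensional Reduction~\cite{SS1,SS2}.

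Section~\ref{model} fixes the class of processes and lists the DR results I rely on. Section~\ref{fdr} defines the regulator. The virtual part is treated in Section~\ref{virtual}, and the proof of eq.~(\ref{main}) is completed in Section~\ref{real}. Section~\ref{fdrvsdr} contains the comparison with~\cite{Hgg} and the explicit calculations, and Section~\ref{conc} concludes.

\section{The class of processes}
\label{model}
The initial state is one colorless particle, or two massless particles that may be partons. The final state contains any number of massless partons, heavy quarks and colorless particles. The Born amplitude is a tree. Local gauge invariant vertices such as $HG^a_{\mu\nu}G^{a,\mu\nu}$ are allowed, but $\gamma_5$ and Levi-Civita tensors are not. Partons are unpolarized, and there are $N_F$ massless flavors.

The measurement function $F$ is IR/CL safe and removes the singularities of the Born process. I assume that it is also defined for massive momenta, as jet algorithms are, and that it reaches its soft, collinear and massless limits with power accuracy. The precise condition is eq.~(\ref{reg}).

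Squared tree amplitudes are written as rational functions of scalar products, using $g^\alpha_{\ \alpha}=4$ but no Gram or Schouten identity. They are thus the conventional DR expressions at $\ep=0$, where $d=4-2\ep$. I denote by $B$ and $R$ the Born and real ones. Leaving the indices of one Born gluon open gives
\begin{equation}
\label{Bphi}
B^{\mu\nu}=-g^{\mu\nu}B_\phi+(\text{terms built from external vectors})\,.
\end{equation}
The cross section $\sigma_\phi$ is obtained from $\sigma_B$ by replacing $B$ with $B_\phi$. It is gauge invariant, because $B_\phi$ describes a physical polarization along an extra dimension.

I split the real radiation into sectors~\cite{FKS} by means of weights $W_{ij}$ that depend on the scalar products and add up to one identically. The label $j$ is a massless outgoing parton and $i$ is any other parton. The weight $W_{ij}$ vanishes in every singular limit except those in which $j$ is soft or collinear to $i$. One choice~\cite{Torino} is $W_{ij}\propto E_i/(p_i\cdot p_j)$, with center-of-mass energies. In sector $ij$, I call $E$ the energy of $j$, and $\theta$ its angle to $\vec p_i+\vec p_j$ if $i$ is outgoing, or to $\vec p_i$ if $i$ is incoming. The unit vector along its transverse momentum is $e$.

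The splitting kernels, for $z<1$, are
\begin{equation}
\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
i\to f & P_{i\to f} & P'_{i\to f}\\ \hline
q\to q & C_F\frac{1+z^2}{1-z} & C_F(1-z)\\
q\to g & C_F\frac{1+(1-z)^2}{z} & C_F\,z\\
g\to q & T_R\,[z^2+(1-z)^2] & 2T_R\,z(1-z)\\
g\to g & 2C_A\big[\frac{z}{1-z}+\frac{1-z}{z}+z(1-z)\big] & 0
\end{array}
\end{equation}
In counterterms, $P_{i\to i}$ includes the plus prescription on $1/(1-z)$ and the term $\gamma_i\,\delta(1-z)$. The constants are $T_R=1/2$, $C_q=C_F$, $C_g=C_A$ and
\begin{equation}
\gamma_q=\frac32C_F\,,\quad \gamma_g=\frac{11}{6}C_A-\frac{N_F}{3}\,,\quad
\tilde\gamma_q=\frac{C_F}{2}\,,\quad\tilde\gamma_g=\frac{C_A}{6}\,.
\end{equation}
I take three results on DR from the literature.

\medskip\noindent
(a) {\em Tree-level factorization}~\cite{CS}. When a gluon is soft, $R$ tends to a sum of eikonal factors times color-correlated Born terms, with no explicit dependence on $d$. When two massless partons are collinear, the Born factor $B$ in the cross section is replaced by
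\begin{equation}
\label{coll}
a\,dz\,\frac{d\theta^2}{\theta^2}\Big[P(z)\,B+\Lambda(z)\Big(e_\mu e_\nu B^{\mu\nu}-\frac B2\Big)\Big].
\end{equation}
The coefficient $\Lambda$ is zero if the Born leg is a quark. Otherwise
\begin{equation}
\label{Lam}
\Lambda=\begin{cases}
4C_A\,z(1-z) & \text{outgoing } g\to gg\,,\\
-4T_R\,z(1-z) & \text{outgoing } g\to q\bar q\,,\\
4C_i\,(1-z)/z & \text{incoming } i\to g\,.
\end{cases}
\end{equation}
Before spin averaging, the factorization formulae are polynomial identities in $g^\alpha_{\ \alpha}$. They therefore hold at $g^\alpha_{\ \alpha}=4$, as written in eq.~(\ref{coll}), for momenta of any dimension. In conventional DR, the bracket averaged over $e$ is instead $(P-\ep P')B$.

\medskip\noindent
(b) {\em The $\msb$ cross section}~\cite{FKS,CS}. The NLO correction is the finite $\ep\to0$ limit of $\sigma^{\rm DR}_V+\sigma^{\rm DR}_R+\sigma^{\rm DR}_C$. With $c_\ep=(4\pi)^\ep/\Gamma(1-\ep)$,
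\begin{align}
\label{RDR}
\sigma_R^{\rm DR}&=c_\ep\sum_{ij}\int\frac{dE\,d\theta}{E\sin\theta}\Big(\frac{E\sin\theta}{\mu_R}\Big)^{-2\ep}G_\ep(E,\theta)\,,\\
\label{CDR}
\sigma_C^{\rm DR}&=a\,\frac{c_\ep}{\ep}\Big(\frac{\mu_R^2}{\mu_F^2}\Big)^{\ep}\sum_{i\,{\rm in}}\sum_f\int_0^1 dz\,P_{i\to f}(z)\,\sigma_B^f(zp_i)\,.
\end{align}
The function $G_\ep$ contains $W_{ij}RF$, the average over $e\in S^{d-3}$ and the other integrations. Up to ${\cal O}(\ep)$, eq.~(\ref{RDR}) depends only on the four-dimensional function $G_0$ and on the values of $G_\ep$ at $E=0$ and at $\theta=0$, which are fixed by (a). The poles cancel at each Born point. Hence the Born phase space and the Born matrix elements multiplying them can be taken four-dimensional in all three terms, and I do so. Then $\sigma_V^{\rm DR}$ is the 't~Hooft-Veltman virtual part.

\medskip\noindent
(c) {\em The one-loop transition rule}~\cite{KST,CST,CDT,SS2}. Consider the four-dimensional helicity (FDH) version of Dimensional Reduction, in which $g^\alpha_{\ \alpha}=4$ and external states are four-dimensional. For equal renormalized parameters,
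\begin{equation}
\label{FDH}
\sigma_V^{\rm FDH}=\sigma_V^{\rm DR}+a\sum_l\tilde\gamma_l\,\sigma_B+{\cal O}(\ep)\,,
\end{equation}
where $l$ runs over the massless Born partons. Minimal subtraction in FDH defines $\als^{\drb}=\als\,(1+a\,C_A/6)$, where $\als$ is the $\msb$ coupling.

\section{FDR vs infinities at any multiplicity}
\label{fdr}
For the loop I use the definition of~\cite{FDR,Hgg}. External states are four-dimensional, internal indices are contracted with $g^\alpha_{\ \alpha}=4$, and every $q^2$ produced by the Feynman rules becomes $\bar q^2=q^2-\mu^2$. Expanding the propagators around $1/\bar q^2$ splits the integrand as
\begin{equation}
\label{JVF}
J=J_V+J_F\,.
\end{equation}
The denominators of $J_V$ are powers of $\bar q^2$, and $J_F$ is UV convergent when $\mu$ is counted as a power of $q$. The FDR integral is $\int d^4q\,J_F$, with the terms that vanish at $\mu\to0$ omitted.

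In sector $ij$ of the real radiation, I give the regulator mass to the two partons that label the sector,
\begin{equation}
\label{masses}
p_j^2=\mu^2\,,\qquad p_i^2=m_i^2+\mu^2\,,
\end{equation}
and leave all other masses unchanged. If $i$ is incoming, let $p$ and $p'$ be the two light-like incoming momenta and $s=2(p\cdot p')$. Then $p_i=p+(\mu^2/s)\,p'$, the flux factor is $1/(2s)$, and spin averages are four-dimensional. In the expressions of $R$ and $W_{ij}$, written for $\mu=0$, a single scalar product is modified:
\begin{equation}
\label{rule}
(p_i\cdot p_j)\to(p_i\cdot p_j)\pm\mu^2\qquad
\begin{cases}+ & i\text{ outgoing}\,,\\ - & i\text{ incoming}\,.\end{cases}
\end{equation}
For two light outgoing partons this is the replacement $2(p_i\cdot p_j)\to(p_i+p_j)^2$ of~\cite{Hgg}. I define $\sigma_R(\mu)$ as the sum over sectors of the integrals of $W_{ij}RF$ over these four-dimensional phase spaces.

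The modified products are those of five-dimensional vectors. The fifth component is $\mu$ for $j$, $-\mu$ for an outgoing $i$, $+\mu$ for an incoming $i$, and zero for the rest. These vectors are conserved and lie on the original mass shells. Consequently $R$ remains gauge invariant at finite $\mu$, and (a) applies to it.

The tool for comparing with DR is the integral over $-2\ep$ extra components of total length $\mu$,
\begin{equation}
\label{mellin}
\M[f]=\frac{(4\pi\mu_R^2)^\ep}{\Gamma(-\ep)}\int_0^\infty\frac{d\mu^2}{(\mu^2)^{1+\ep}}\,f(\mu)\,,\qquad\ep<0\,.
\end{equation}
An upper cutoff is understood when $f$ does not decay, and its value matters only at ${\cal O}(\ep)$. The property I need is that, for $\mu\to0$ and $\ep\to0^-$,
\begin{equation}
\label{dict}
f=\sum_{k=0}^2 f_k\ln^k\frac{\mu^2}{\mu_R^2}+o(1)\quad\Longrightarrow\quad
\M[f]=c_\ep\sum_{k=0}^2\frac{k!\,f_k}{\ep^k}+o(1)\,.
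\end{equation}
To prove it, set $t=\mu^2/\mu_R^2$, so that $\M[f]=-\ep\,c_\ep\int dt\,t^{-1-\ep}f$. The region $t>1$ gives ${\cal O}(\ep)$. On $(0,1)$, the measure $-\ep\,t^{-1-\ep}dt$ has unit weight and the mean of $\ln^kt$ is $k!/\ep^k$. The measure concentrates at $t=0$ as $\ep\to0^-$, so the mean of the $o(1)$ remainder tends to zero.

In particular, if $f$ has the form in eq.~(\ref{dict}) and $\M[f]$ has a finite limit, then $f$ has the same limit.

\section{The virtual part $\sigma_V$}
\label{virtual}
Let $f(\mu)=\int d^4q\,J_F/(2\pi)^4$ at finite $\mu$. If $\bar q$ is read as a $d$-dimensional vector whose extra components have length $\mu$, then $J$ is the FDH integrand. The integral of $J_V$ is scaleless, so that
\begin{equation}
\mu_R^{2\ep}\int\frac{d^d\bar q}{(2\pi)^d}\,J=\mu_R^{2\ep}\int\frac{d^d\bar q}{(2\pi)^d}\,J_F=\M[f]\,.
\end{equation}
By power counting, $f$ decays at large $\mu$. At small $\mu$ it has the form in eq.~(\ref{dict}). Indeed, the mass singularities of one-loop integrals reduce to those of two- and three-point functions~\cite{Dittmaier}, which are at most doubly logarithmic, and removing $J_V$ adds only a single logarithm and a constant.

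The unrenormalized FDH amplitude therefore follows from the FDR one by $\ln^k(\mu^2/\mu_R^2)\to c_\ep\,k!/\ep^k$, in agreement with the rule stated in~\cite{tod}. The same argument covers the wave function factors, which are one-loop integrals with a squared propagator.

This map sends $\ln(\mu^2/\mu_R^2)$ to the minimally subtracted pole $c_\ep/\ep$. The parameters in the FDR Lagrangian are thus the $\drb$ ones at the scale $\mu$. In particular
\begin{equation}
\label{coupling}
\als^{\rm FDR}=\als(\mu_R^2)\Big[1+a\Big(\frac{C_A}{6}-\gamma_g\ln\frac{\mu^2}{\mu_R^2}\Big)\Big].
\end{equation}
Each decoupled flavor of mass $m$ adds $\frac13\ln(\mu^2/m^2)$ inside the round bracket.

I write $\sigma_B$ in terms of the renormalized parameters of the DR calculation, and include in $\sigma_V$ the ${\cal O}(a)$ terms produced by this conversion. Then $\M[\sigma_V]$ is the renormalized FDH result, and eq.~(\ref{FDH}) gives
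\begin{equation}
\label{dV}
\M[\sigma_V]-\sigma_V^{\rm DR}=a\sum_l\tilde\gamma_l\,\sigma_B+o(1)\,.
\end{equation}

\section{The real radiation $\sigma_R$ and the complete result}
\label{real}
The first step is to find variables in which the phase space measure does not depend on $\mu$.

For an outgoing $i$, use $\vec K=\vec p_i+\vec p_j$ in place of $\vec p_i$. Write the component of $\vec p_j$ along $\vec K$ as $E\cos\theta$, and call $k_\perp$ and $\varphi$ the length and azimuth of the transverse part. Then
\begin{gather}
k_\perp^2+\mu^2=E^2\sin^2\theta\,,\qquad
\frac{d^3p_j}{2E}=\frac12E\sin\theta\,dE\,d\theta\,d\varphi\,,\nonumber\\
E_i^2=m_i^2+(|\vec K|-E\cos\theta)^2+E^2\sin^2\theta\,.
\end{gather}
The regulator drops out of the measure and of the energy-conserving delta function.

For an incoming $i$, define $t=-(p_i-p_j)^2$, $u=2(p'\cdot p_j)$ and $z=1-u/s$. The mass-shell conditions give $2(p_i\cdot p_j)=(k_\perp^2+\mu^2)/(1-z)+(1-z)\mu^2$, whence
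\begin{equation}
\label{isr}
\frac{tu}{s}=k_\perp^2+z^2\mu^2\,,\qquad\frac{d^3p_j}{2p_j^0}=\frac{dt\,du\,d\varphi}{4s}\,.
\end{equation}
The remaining final state has squared mass $s-t-u$, so its phase space is also independent of $\mu$. I set $t=\sqrt s\,E(1-\cos\theta)$ and $u=\sqrt s\,E(1+\cos\theta)$, so that $tu/s=E^2\sin^2\theta$.

In both cases, $E$ and $\theta$ are the variables of Section~\ref{model} for the five-dimensional momenta. The fifth component of $e$ is
\begin{equation}
\label{cdef}
c=\frac{\zeta\,\mu}{E\sin\theta}\,,\qquad
\zeta=\begin{cases}1& i\text{ outgoing}\,,\\ z& i\text{ incoming}\,.\end{cases}
\end{equation}
In the incoming case, $z\mu$ is the fifth component of $p_j-(1-z)p_i$, and $F$ keeps $z$ away from zero. The contribution of one sector is therefore
\begin{equation}
\label{sector}
\sigma_R^{ij}(\mu)=\int\frac{dE\,d\theta}{E\sin\theta}\;\Theta(E\sin\theta-\zeta\mu)\;g(E,\theta,c)\,,
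\end{equation}
where $g$ has no other dependence on $\mu$, and $g(E,\theta,0)=G_0(E,\theta)$. By (a), $g$ has finite limits at $E=0$ and at $\theta=0$. It vanishes at $\theta=\pi$, where $W_{ij}$ removes any singularity.

The second step is to show that eq.~(\ref{sector}) has the form required by eq.~(\ref{dict}). Put $x_1=E/(\zeta Q)$, $x_2=\sin\theta$ and $x_3=c$, with $Q$ large enough that $x_1\le1$. Then
\begin{equation}
\sigma_R^{ij}(\mu)=\int_{[0,1]^3}\prod_{k=1}^3\frac{dx_k}{x_k}\;\delta\Big(\ln\frac{Q\,x_1x_2x_3}{\mu}\Big)\,h(x)\,,
\end{equation}
where $h$ is $g$ times the Jacobian, summed over the two hemispheres. For $T\subseteq\{1,2,3\}$, construct $h_T$ from $h$ by subtracting the value at $x_k=0$ for each $k\in T$, and setting $x_k=0$ for each $k\notin T$. Thus $h=\sum_Th_T$. With $X_T=\prod_{k\in T}x_k$, the power accuracy assumed in Section~\ref{model} means that, for some $\eta>0$,
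\begin{equation}
\label{reg}
|h_T|\le X_T^{2\eta}\,H_T\,,
\end{equation}
where $H_T$ is independent of $x_3$ and is integrable against $dx_k/x_k$ in its other variables. This is the convergence condition of a subtraction method, with a small power to spare. The corrections to the limits in (a) are power suppressed, so it is a condition on the observable.

Let $n=3-|T|$. For $n=0$, eq.~(\ref{reg}) bounds the contribution by a multiple of $\mu^{2\eta}$. For $n\ge1$, integrating over the variables outside $T$ leaves
\begin{equation}
\int\prod_{k\in T}\frac{dx_k}{x_k}\;h_T\;\Theta(QX_T-\mu)\,\frac{\ln^{n-1}(QX_T/\mu)}{(n-1)!}\,.
\end{equation}
For $QX_T<\mu$, the integrand without the step function is bounded by a multiple of $\mu^\eta X_T^\eta H_T$. The step function can then be dropped at a cost ${\cal O}(\mu^\eta)$. Hence $\sigma_R(\mu)$ is a quadratic polynomial in $\ln\mu^2$, plus ${\cal O}(\mu^\eta)$.

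The third step is to transform eq.~(\ref{sector}). Trading $\mu$ for $c$ gives, with no approximation,
\begin{gather}
\label{MR}
\M[\sigma_R^{ij}]=c_\ep\int\frac{dE\,d\theta}{E\sin\theta}\Big(\frac{E\sin\theta}{\mu_R}\Big)^{-2\ep}\zeta^{2\ep}\,\langle g\rangle\,,\\
\label{beta}
\langle g\rangle=-\ep\int_0^1\frac{dc^2}{(c^2)^{1+\ep}}\;g(E,\theta,c)\,.
\end{gather}
For a unit vector distributed uniformly in $2+(d-4)$ dimensions, the squared length of the last $d-4$ components follows a beta distribution with parameters $(d-4)/2=-\ep$ and $1$. This is the weight in eq.~(\ref{beta}). Together with the integral over $\varphi$, it reproduces the average over $S^{d-3}$. In particular, $\langle1\rangle=1$ and $\langle c^2\rangle=-\ep/(1-\ep)$.

Eqs.~(\ref{MR}) and~(\ref{RDR}) differ through $D_\ep=\zeta^{2\ep}\langle g\rangle-G_\ep$, which has two properties.
\begin{itemize}
\item It is ${\cal O}(\ep)$, because $\langle g\rangle=g|_{c=0}+{\cal O}(\ep)$ by eq.~(\ref{reg}).
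\item It vanishes at $E=0$ for every $\ep$. In this limit $\zeta\to1$ and, at fixed $c$, $\mu\to0$, so all hard momenta become four-dimensional. Both $\langle g\rangle$ and $G_\ep$ are then the $S^{d-3}$ average of the same weighted eikonal factors, times the same Born terms.
\end{itemize}
The second property holds for any color structure, and for massive as well as massless emitters. The $E$ integral of $D_\ep$ thus produces no pole, and only the simple pole from $\theta=0$ can compensate the factor $\ep$:
\begin{equation}
\label{pole}
\M[\sigma_R]-\sigma_R^{\rm DR}=-\frac{1}{2\ep}\sum_{ij}\int\frac{dE}{E}\,D_\ep(E,0)+o(1)\,.
\end{equation}
Sectors with a heavy $i$ have no CL singularity and drop out.

It remains to evaluate $D_\ep(E,0)$. The Born momenta are four-dimensional at $\theta=0$. By eq.~(\ref{Bphi}), the average of $e_\mu e_\nu B^{\mu\nu}$ over $\varphi$ is $(1-c^2)B/2+c^2B_\phi$. The bracket in eq.~(\ref{coll}) becomes $PB+c^2\Lambda\,(B_\phi-B/2)$, and the combination entering $D_\ep$ is
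\begin{align}
&\zeta^{2\ep}\Big[PB-\frac{\ep}{1-\ep}\,\Lambda\Big(B_\phi-\frac B2\Big)\Big]-(P-\ep P')B\nonumber\\
&\qquad=\ep\Big[(P'+2P\ln\zeta)\,B-\Lambda\Big(B_\phi-\frac B2\Big)\Big]+{\cal O}(\ep^2)\,.
\end{align}
The weights of the sectors that share a CL limit add up to one. Since $d\theta^2/\theta^2=2\,d\theta/\theta$, eq.~(\ref{pole}) becomes
\begin{align}
\label{dR}
\M[\sigma_R]-\sigma_R^{\rm DR}=-a\sum_{\rm splittings}\int_0^1dz\,\Big[&(P'+2P\ln\zeta)\,\sigma_B\nonumber\\
&-\Lambda\Big(\sigma_\phi-\frac{\sigma_B}{2}\Big)\Big]+o(1)\,,
\end{align}
with a symmetry factor $1/2$ for an outgoing $g\to gg$.

An outgoing quark contributes $-a\,\sigma_B\int dz\,C_F(1-z)=-a\,\tilde\gamma_q\,\sigma_B$. For an outgoing gluon, the sum over splittings gives
\begin{equation}
\sum\int_0^1dz\,P'=\frac{N_F}{6}\,,\qquad\sum\int_0^1dz\,\Lambda=\frac{C_A-N_F}{3}\,,
\end{equation}
so that its contribution is
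\begin{equation}
\label{outg}
-a\,\tilde\gamma_g\,\sigma_B+a\,\frac{C_A-N_F}{3}\,\sigma_\phi^g\,.
\end{equation}
An incoming parton $i$ contributes
\begin{align}
\label{ini}
&-a\sum_f\int_0^1dz\,\big[P'_{i\to f}+2P_{i\to f}\ln z\big]\,\sigma_B^f(zp_i)\nonumber\\
&+2a\,C_i\int_0^1dz\,\frac{1-z}{z}\,\big[2\sigma_\phi^g-\sigma_B^g\big](zp_i)\,.
\end{align}

Finally, I add up the pieces. For outgoing partons, the $\tilde\gamma$ terms cancel those in eq.~(\ref{dV}). The part of $\sigma_C$ proportional to $\ln(\mu^2/\mu_F^2)$ is mapped by $\M$ to eq.~(\ref{CDR}), up to ${\cal O}(\ep)$. The rest of $\sigma_C$ cancels the first line of eq.~(\ref{ini}) and the incoming $\tilde\gamma$ terms of eq.~(\ref{dV}). What is left of eqs.~(\ref{outg}) and~(\ref{ini}) is $-\sigma_S$. Therefore
\begin{equation}
\M[\sigma_V+\sigma_R+\sigma_C+\sigma_S]=\sigma_V^{\rm DR}+\sigma_R^{\rm DR}+\sigma_C^{\rm DR}+o(1)\,.
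\end{equation}
By (b), the right-hand side tends to the $\msb$ correction. By eq.~(\ref{dict}), the logarithms of $\mu$ cancel in the FDR sum, and its constant term equals that correction. This proves eq.~(\ref{main}).

\section{FDR vs DR in decays and hadronic collisions}
\label{fdrvsdr}
Reference~\cite{Hgg} uses no sectors. It gives the mass $\mu$ to all outgoing partons, and writes $R$ as a function of the invariants $s_{lm}=(p_l+p_m)^2$ alone. I first show that this also yields $\sigma_R$, up to power corrections, for the decay of an unpolarized boson into any number of massless partons. I set the boson mass to one in this argument.

Insert smooth weights whose supports stay away from the singular limits of the other sectors, so that only $j$ can be soft. In sector $ij$, remove the masses of the other partons by rescaling their three-momenta and $\vec K$ by $1+{\cal O}(\mu^2)$, boosting $p_i$ and $p_j$ along with $\vec K$. This maps onto the phase space of eq.~(\ref{masses}), with Jacobian $1+{\cal O}(\mu^2)$. It preserves $s_{ij}$ and shifts every other argument of $R$ by ${\cal O}(\mu^2)$.

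To bound the effect of the shifts, choose a third parton $r$ and replace the invariants involving $j$ by
\begin{equation}
\xi=\frac{s_{jr}}{s_{ir}}\,,\qquad w=\frac{s_{ij}}{\xi}\,,\qquad Y_l=\frac{s_{jl}}{\xi\,s_{il}}-1\quad(l\ne i,j,r)\,.
\end{equation}
On the support, $\xi$ is of order $E$ and $w$ is of the order of the squared angle between $i$ and $j$. Hence $|Y_l|\lesssim\sqrt w$ and $\mu\lesssim\xi\sqrt w$.

The rational function $N=s_{ij}^2R$ is regular in these variables, because $R$ has at most a double pole in $s_{ij}$ and grows at most as $\xi^{-2}$ in the soft limit. For massless momenta of high dimension, the $Y_l$ fill an open region of size $\sqrt w$, on which eq.~(\ref{coll}) gives $N={\cal O}(w)$. The terms of degree zero and one in $Y$ must then vanish at $w=0$, so that
\begin{equation}
N=w\,N_0+\sum_{l,m}Y_lY_m\,N_{lm}\,,
\end{equation}
with regular $N_0$ and $N_{lm}$. The shifts of $\ln w$ and $Y_l$ are ${\cal O}(\mu^2/\xi)={\cal O}(\mu\sqrt w)$, and those of the other variables are ${\cal O}(\mu^2)$. Thus $N$ changes by ${\cal O}(\mu w)$, and $R$ by ${\cal O}(\mu)/(\xi^2w)$, which integrates to ${\cal O}(\mu\ln^2\mu)$. The changes in $W_{ij}$ and $F$ are power suppressed as well. Eq.~(\ref{main}) therefore also holds for the prescription of~\cite{Hgg}.

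\medskip
Consider now $H\to gg$ for $m_{top}\to\infty$, with $L=\ln(M_H^2/\mu^2)$. The gluonic correction found in~\cite{Hgg}, including the matching coefficient of the effective vertex, is $(\als/\pi)\big(\frac{95}{4}-\frac{11}{2}L\big)\Gamma^{(0)}$. Light quarks add only scaleless loops and the channel $H\to q(p_1)\bar q(p_2)g(p_3)$, for which $R\propto(s_{13}^2+s_{23}^2)/s_{12}$. In terms of the Dalitz integral $J_2=(L-4)/3$ of~\cite{Hgg}, this channel contributes $2aN_FJ_2\,\Gamma^{(0)}$. The sum is
\begin{equation}
\label{naive}
\Gamma^{(0)}(\als^{\rm FDR})\Big[1+\frac{\als}{\pi}\Big(\frac{95}{4}-\frac43N_F-\gamma_gL\Big)\Big].
\end{equation}
At one loop, the effective coupling is renormalized by the same factor as $\als$~\cite{Broggio}. Eq.~(\ref{coupling}) at $\mu_R=M_H$ then adds $\frac12+\gamma_gL$ inside the round bracket. Both Born gluons have $B_\phi=B/2$, so $\sigma_S$ adds $-\frac12+\frac{N_F}{6}$. The result is the known one~\cite{DSZ},
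\begin{equation}
\Gamma=\Gamma^{(0)}(\als(M_H^2))\Big[1+\frac{\als}{\pi}\Big(\frac{95}{4}-\frac76N_F\Big)\Big].
\end{equation}
At $N_F=0$ the two constants cancel, which is why identifying $\als^{\rm FDR}$ with the $\msb$ coupling and omitting $\sigma_S$ succeeds in~\cite{Hgg}. For $N_F\neq0$, the same steps give $-\frac43N_F$ in place of $-\frac76N_F$. The light-quark term of this width was obtained earlier in Implicit Regularization~\cite{Pereira}, and $\mu^2$ terms in quark-pair matrix elements also appear in~\cite{PP}.

\medskip
The decay $\gamma^*\to q(p_1)\bar q(p_2)g(p_3)$ shows that $\sigma_S$ is not a multiple of $\sigma_B$ in general. For a gluon polarization $e$ orthogonal to all momenta, the Dirac equation reduces the amplitude to
\begin{equation}
\bar u(p_1)\Big[\frac{\sla e\,\sla p_3\,\gamma^\alpha}{s_{13}}+\frac{\gamma^\alpha\,\sla e\,\sla p_3}{s_{23}}\Big]v(p_2)\,.
\end{equation}
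Sum over the photon polarizations with $-g_{\alpha\beta}$. The interference vanishes, because $\sla p_3\,\sla e\,\sla p_3=0$. With $x=s_{13}/s$ and $y=s_{23}/s$, and in a common normalization,
\begin{equation}
B_\phi=4\,\frac{x^2+y^2}{xy}\,,\qquad B=8\,\frac{(1-x)^2+(1-y)^2}{xy}\,,
\end{equation}
in agreement with the known linear polarization of the gluon~\cite{Olsen}. Every NLO three-jet observable therefore requires the term
\begin{equation}
\label{threejet}
d\sigma_S=-\frac{\als}{2\pi}\,\frac{C_A-N_F}{6}\,\frac{x^2+y^2}{(1-x)^2+(1-y)^2}\;d\sigma_B\,.
\end{equation}
The last fraction ranges from zero to one over the Dalitz plot. Unless $N_F=C_A$, no choice of the coupling makes $\sigma_B+\sigma_V+\sigma_R$ correct.

\medskip
As a test of eq.~(\ref{sigC}), I compute the hadronic production of a virtual photon or a Higgs boson of mass $M$, at $\mu_R=\mu_F=M$. Here $\sigma_S=0$, since $2B_\phi=B$ in $gg\to H$. Set $\tau=M^2/s$ and $L=\ln(M^2/\mu^2)$, and write each partonic NLO correction as $a\,\sigma_0\,\tau\,\Delta(\tau)$, where the Born term is $\sigma_0\,\delta(1-\tau)$. With $t=s(1-\tau)v$ and $u=s(1-\tau)(1-v)$, the standard four-dimensional matrix elements give the following real contributions to $d\Delta/dv$:
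\begin{align}
q\bar q\to\gamma^*g:&\quad\frac{P_{q\to q}(\tau)}{v(1-v)}-2C_F(1-\tau)\,,\nonumber\\
gq\to\gamma^*q:&\quad\frac{P_{g\to q}(\tau)}{v}+T_R(1-\tau)\big[2\tau+(1-\tau)v\big]\,,\nonumber\\
gg\to Hg:&\quad\frac{P_{g\to g}(\tau)}{v(1-v)}-2C_A\frac{(1-\tau)^3}{\tau}\big[2-v(1-v)\big]\,,\nonumber\\
qg\to Hq:&\quad\frac{P_{q\to g}(\tau)}{v}-C_F\frac{(1-\tau)^2}{\tau}(2-v)\,.
\end{align}
The channel $q\bar q\to Hg$ is finite and needs no regulator.

For $\tau<1$, eq.~(\ref{isr}) cuts off the pole at $v=\tau^2\mu^2/[s(1-\tau)^2]$, and likewise for $1-v$. After adding $\sigma_C$, each pole contributes $P\,\ell+P'$, where $\ell=\ln[(1-\tau)^2/\tau]$.

For the endpoint in the $q\bar q$ and $gg$ channels, integrate over $1-\tau<\lambda$, with $\mu/M\ll\lambda\ll1$. The real part is
\begin{equation}
2C_i\int\frac{dt\,du}{t\,u}\,\Theta(tu-s\mu^2)\,\Theta(\lambda s-t-u)=C_i\Big[(L+2\ln\lambda)^2-\frac{\pi^2}{3}\Big],
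\end{equation}
and $\sigma_C$ gives $-2L\,(2C_i\ln\lambda+\gamma_i)-2\tilde\gamma_i$. In their sum, $4C_i\ln^2\lambda$ is the integral of $2P\ell$ when $\ln(1-\tau)/(1-\tau)$ is read as a plus distribution. The remainder,
\begin{equation}
C_i\Big(L^2-\frac{\pi^2}{3}\Big)-2\gamma_iL-2\tilde\gamma_i\,,
\end{equation}
multiplies $\delta(1-\tau)$. For the photon, the virtual part is $C_F(\pi^2-L^2+3L-7)$~\cite{tod}. For the Higgs boson it is $C_A(\pi^2-L^2)$~\cite{Hgg}, plus $11$ from the matching coefficient and $2\gamma_gL+C_A/3$ from eq.~(\ref{coupling}). Altogether
\begin{align}
\Delta^{\gamma}_{q\bar q}&=2P_{q\to q}\,\ell+C_F\Big(\frac{2\pi^2}{3}-8\Big)\delta(1-\tau)\,,\nonumber\\
\Delta^{\gamma}_{gq}&=P_{g\to q}\,\ell+\frac{T_R}{2}(1-\tau)(1+7\tau)\,,\nonumber\\
\Delta^{H}_{gg}&=2P_{g\to g}\,\ell-\frac{11}{3}C_A\frac{(1-\tau)^3}{\tau}+\Big(\frac{2\pi^2}{3}C_A+11\Big)\delta(1-\tau)\,,\nonumber\\
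\Delta^{H}_{qg}&=P_{q\to g}\,\ell+C_F\Big[\tau-\frac{3(1-\tau)^2}{2\tau}\Big],
\end{align}
with the kernels of eq.~(\ref{table}). These are the $\msb$ results of~\cite{AEM} and~\cite{Dawson,DSZ}. Between them, they test all four flavor entries of eq.~(\ref{sigC}).

\section{Conclusions}
\label{conc}
I have shown that FDR, completed by eqs.~(\ref{sigC}) and~(\ref{sigS}), gives the $\msb$ NLO cross section for any number of jets and heavy quarks, with or without incoming hadrons. Standard parton densities can be used, and every integral that has to be computed is four-dimensional.

The massive phase space reproduces the soft region of DR exactly. The only differences are collinear, and one of them depends on the gluon polarization. This term has to be included in FDR calculations with gluons at the Born level, as eq.~(\ref{threejet}) demonstrates.

The proof is limited to NLO and to couplings without $\gamma_5$. At NNLO two unresolved momenta carry independent extra components, so eq.~(\ref{mellin}) would have to be replaced by a transform in more than one variable.

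\end{document}
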